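\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\gbar}{\overline g}
\newcommand{\iM}{M^\circ}
\newcommand{\Order}{\mathcal O}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calU}{\mathcal U}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\title{Gel'fand's inverse problem on gas giants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At the surface of a gaseous planet both the density and the sound speed vanish. The acoustic wave equation therefore degenerates exactly where the waves are observed.

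We solve Gel'fand's inverse problem in this setting. The eigenfrequencies, together with the values of the normalized eigenfunctions on any open piece of the surface, determine the manifold, the metric and, up to gauge, the operator. Observing waves for a finite time is enough. We assume no symmetry, analyticity or simplicity, and the rates of vanishing may vary along the surface. The main step is a time-optimal unique continuation theorem from the degenerate boundary.
\end{abstract}

\maketitle

\section{Introduction}

Gel'fand's inverse problem~\cite{Gel57} asks whether a body is determined by its eigenfrequencies and the boundary values of its normal modes. For a solid body, modelled by a compact Riemannian manifold with boundary, the answer is positive by a theorem of Belishev and Kurylev~\cite{BK92}.

The free oscillations of gaseous planets and stars fall outside this theorem. Their sound speed tends to zero at the surface, so the travel time metric blows up there. Such metrics were introduced as gas giant metrics in~\cite{dHIKM24}. Their Weyl law is computed in~\cite{CDHT26}, where it is described as a first step towards recovering the interior of a planet. To our knowledge, the recovery problem itself has remained open.

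We prove that the modes, observed on an arbitrarily small part of the surface, determine a gas giant up to the natural gauge (Theorem~\ref{thm:main}). For a body in Euclidean space they determine the shape, the sound speed and the density (Corollary~\ref{cor:euclid}). We also identify exactly which part of an initial state can be seen from a given piece of the surface in a given time (Theorem~\ref{thm:ucp}).

Section~\ref{sec:geometry} contains the facts about distances that we need. The inverse problem is solved in Section~\ref{sec:inverse}, using three lemmas on the behavior of waves at the boundary. These are proved in Section~\ref{sec:analysis}.

\subsection{Gas giants and their wave operators}

Let $M$ be a compact connected smooth manifold of dimension $n+1\geq2$ with non-empty boundary. Let $\gbar$ be a smooth Riemannian metric on $M$ and $x$ a boundary defining function. Unless a subscript says otherwise, gradients, divergences, norms and the volume $dV$ refer to $\gbar$. All functions are real valued.

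A \emph{gas giant} is such a manifold with a sound speed $c>0$, a density $\rho>0$ and a potential $q$, all smooth in $\iM$, which satisfy
\begin{equation}
\label{eq:model}
c^2=x^\alpha c_0,\qquad
x\,d\log\rho=\gamma\,dx+\Order(x^\kappa),\qquad
x^2c^{-2}q=\Order(x^\kappa).
\end{equation}
Here $\kappa\in(0,1)$ is a constant, and $\alpha,\gamma,c_0\in C^\infty(M)$ are functions with
\[
0<\alpha<2,\qquad \gamma\geq1,\qquad c_0>0.
\]
These conditions do not depend on the choice of $x$. They allow $\rho$ to be any smooth positive multiple of $x^\gamma$, and they imply that $\rho$ is comparable to $x^\gamma$.

The travel time metric is $g=c^{-2}\gbar$. For constant $\alpha$ it is a gas giant metric in the sense of~\cite{dHIKM24}; variable exponents appear in~\cite{IK26}. We set
\[
Lu=\rho^{-1}\Div(\rho\nabla u),\qquad P=-c^2L+q,\qquad d\mu=\rho c^{-2}\,dV.
\]
The measure $\mu$ is finite because $\gamma-\alpha>-1$. The operator $P$ is symmetric on $C_c^\infty(\iM)\subset L^2(M)\coloneqq L^2(M,\mu)$, and its principal part is that of $-\Delta_g$. We always use its Friedrichs extension.

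If $\theta\in C^\infty(\iM)$ is positive, then $\theta^{-1}P\theta$ is an operator of the same form, with $\rho$ and $q$ replaced by
\begin{equation}
\label{eq:gauge}
\theta^2\rho\qquad\text{and}\qquad q-c^2\theta^{-1}L\theta.
\end{equation}
We call this a change of gauge. It cannot be detected at the boundary if $\theta$ tends to $1$ there.

By Lemma~\ref{lma:spectral} below, $P$ has eigenvalues $\lambda_1\leq\lambda_2\leq\dots$ and an orthonormal basis of eigenfunctions $\phi_j$ that are continuous on all of $M$. Our data are boundary values of the wave kernel
\[
K(t,y,y')=\sum_j\cos(t\sqrt{\lambda_j})\,\phi_j(y)\phi_j(y'),
\]
which is a distribution in $t$ with values in $C(M\times M)$.

\subsection{Two examples}

Consider a barotropic gas at rest in a fixed gravitational field. A small perturbation with velocity $v$ and enthalpy $u$ satisfies
\[
\rho c^{-2}\del_tu+\Div(\rho v)=0,\qquad \del_tv+\nabla u=0.
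\]
Hence $\del_t^2u+Pu=0$, with $\gbar$ Euclidean and $q=0$. A polytrope of index $N\geq1$ has exponents $\alpha=1$ and $\gamma=N$. The boundary value of $u$ is the normal displacement of the surface multiplied by the surface gravity. Rotation, buoyancy and the perturbation of the gravitational field are not part of this model, and we do not treat them.

The second example is the Laplace--Beltrami operator of $g$ with the Friedrichs (Dirichlet) condition, studied in~\cite{dHIKM24,CDHT26}. It has $q=0$ and $\rho=c^{1-n}=x^{\gamma_0}\rho_0$, where $\gamma_0=(1-n)\alpha/2\leq0$ and $\rho_0$ is smooth and positive. For $\theta=x^{1-\gamma_0}$ we have
\[
\rho\theta=x\rho_0,\qquad
\rho\nabla\theta=\rho_0\bigl((1-\gamma_0)\nabla x-x\log x\,\nabla\gamma_0\bigr),
\]
so $x^2\theta^{-1}L\theta=\Order(x\abs{\log x})$ near $\del M$. The change of gauge~\eqref{eq:gauge} thus produces a gas giant with $\gamma=2-\gamma_0$. Our results apply to the Dirichlet eigenfunctions of $\Delta_g$ once they are divided by $x^{1+(n-1)\alpha/2}$. The resulting boundary values take the place of the usual Neumann data.

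\section{Distances on a gas giant}
\label{sec:geometry}

From now on $x$ is the $\gbar$-distance to $\del M$ in a collar $\{x<x_0\}$, which we shrink when needed. In the collar $\gbar=dx^2+h$, where $h=h_x$ is a smooth family of metrics on $\del M$. Fix $\sigma>0$ with $2\sigma<\min(\kappa,2-\max\alpha)$. Then
\begin{equation}
\label{eq:sigma}
x^2c^{-2}(1+\abs q)+\abs{x\,d\log\rho-\gamma\,dx}=\Order(x^{2\sigma}).
\end{equation}
For constant $\alpha$, the two propositions of this section are close to the convexity and normal form results of~\cite{dHIKM24}. We give direct proofs that allow $\alpha$ to vary.

\subsection{Shortest paths}

Let $d$ be the Riemannian distance of $(\iM,g)$. Two points near the boundary at $\gbar$-distance $\ell$ can be joined by moving inwards by $\ell$, then across, and then back. Since $c^{-1}=\Order(x^{\sigma-1})$, this gives
\[
C^{-1}d_{\gbar}\leq d\leq Cd_{\gbar}^{\,\sigma}.
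\]
Thus $d$ extends to a metric on $M$ that induces its usual topology. The space $(M,d)$ is a compact length space, so any two points are joined by a shortest path.

\begin{proposition}
\label{prop:separate}
A shortest path that starts in $\iM$ stays in $\iM$, except possibly at its final point. If $O\subset\iM$ is open and non-empty, then the functions $d(z,\cdot)$ with $z\in O$ separate the points of $M$.
\end{proposition}

\begin{proof}
We have $x\del_x\log c^2=\alpha+\Order(x\abs{\log x})$, so the metrics $c^{-2}h_x$ decrease with $x$ in the collar. For $0<\eps<x_0$ the map $\pi_\eps(x,y)=(\max(x,\eps),y)$, extended by the identity, is therefore $1$-Lipschitz on $(M,d)$.

If a path in $\del M$ is not constant, the length of its image under $\pi_\eps$ tends to infinity as $\eps\to0$. Such a path has infinite length. Hence a shortest path that starts in $\iM$ and meets $\del M$ before its end must return to $\iM$. We obtain a shortest path that joins two interior points and meets $\del M$. Take $\eps$ smaller than the values of $x$ at its ends. The path contains a smooth arc in $\{0<x<\eps\}$ on which $x$ is not constant, and $\pi_\eps$ strictly shortens that arc. This is a contradiction.

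Now suppose that $d(z,p)=d(z,p')$ for all $z\in O$. Fix $z\in O\setminus\{p\}$ and a shortest path from $z$ to $p$. Let $z'\in O$ be an intermediate point of this path. Then $d(z,p')=d(z,z')+d(z',p')$, so the arc from $z$ to $z'$ extends to a shortest path from $z$ to $p'$. Apart from their final points, both paths are geodesics of $\iM$. They share an initial arc and have the same length, so $p=p'$.
\end{proof}

\subsection{Boundary normal coordinates}

\begin{proposition}
\label{prop:normal}
Every point $p$ sufficiently close to $\del M$ has a unique nearest boundary point with respect to $d$. That point and $d(p,\del M)$ together determine $p$.
\end{proposition}

\begin{proof}
We solve $\abs{dr}_g=1$ with $r=0$ on $\del M$. Write this equation as
\[
\del_xr=H(x,y,\del_yr),\qquad H(x,y,\eta)=c^{-1}\bigl(1-c^2\abs\eta_h^2\bigr)^{1/2}.
\]
For $\abs\eta\leq1$ and small $x$, the function $H$ and each of its derivatives in $(y,\eta)$ are $\Order(x^{\sigma-1})$. Indeed, differentiation only produces powers of $\log x$, and $2\sigma<2-\max\alpha$. This bound is integrable in $x$. Hence the characteristic system
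\[
\frac{dy}{dx}=-\del_\eta H,\qquad
\frac{d\eta}{dx}=\del_yH,\qquad
\frac{dr}{dx}=H-\eta\cdot\del_\eta H
\]
has a unique solution with the value $(y_0,0,0)$ at $x=0$, and this solution depends smoothly on $y_0$.

The map $y_0\mapsto y(x,y_0)$ tends to the identity in $C^1$ as $x\to0$, so the curves $x\mapsto(x,y(x,y_0))$ foliate a collar. The quantity $\del_{y_0}r-\eta\cdot\del_{y_0}y$ is independent of $x$ and vanishes at $x=0$. Thus $dr=H\,dx+\eta\,dy$. It follows that $\abs{dr}_g=1$ and that these curves are the gradient lines of $r$.

A path in the collar from $p$ to $\del M$ has length at least $r(p)$, with equality only if it follows the gradient line through $p$. Paths that leave the collar are longer when $p$ is close to $\del M$. So the nearest boundary point is $y_0$ and the distance to it is $r(p)$. The pair $(y_0,r(p))$ determines $p$.
\end{proof}

\section{Gel'fand's problem on a gas giant}
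\label{sec:inverse}

We compare two gas giants $M_1$ and $M_2$ and mark all associated objects with the same index. We say that their boundaries share a set $\Gamma$ if a non-empty open subset of $\del M_1$ has been identified with one of $\del M_2$ by a diffeomorphism.

\begin{theorem}
\label{thm:main}
Let $M_1$ and $M_2$ be gas giants whose boundaries share a set $\Gamma$. Let $T>\max_{p\in M_i}d_i(p,\Gamma)$ for $i=1,2$, and suppose that
\begin{equation}
\label{eq:data}
K_1=K_2\quad\text{on }(-2T,2T)\times\Gamma\times\Gamma.
\end{equation}
Then there is a homeomorphism $\Psi\colon M_1\to M_2$ that is the identity on $\Gamma$ and restricts to a smooth isometry $(\iM_1,g_1)\to(\iM_2,g_2)$. Moreover, there is a positive function $\theta\in C^\infty(\iM_1)$ such that
\[
\mu_1=\theta^2\Psi^*\mu_2,\qquad P_1=\theta^{-1}(\Psi^*P_2)\theta.
\]
If $q_1=0$ and $q_2=0$, then $\theta=1$.
\end{theorem}

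Condition~\eqref{eq:data} holds in particular when the eigenvalues agree and the eigenfunctions agree on $\Gamma$, which is Gel'fand's formulation.

For non-degenerate metrics the corresponding result rests on the boundary control method of Belishev~\cite{Bel87,BK92} and the unique continuation theorem of Tataru~\cite{Tat95}. See~\cite{KK98,KKL01} for data on a part of the boundary. For asymptotically hyperbolic metrics, where $\alpha=2$ and the boundary is infinitely far away, the analogous scattering problem is solved in~\cite{SB05,HSB15}. Gel'fand's problem on singular spaces with Ricci curvature bounds is studied in~\cite{HL26}.

The earlier inverse results on gas giants use geometric data. They concern distance functions and ray transforms on simple gas giants~\cite{dHIKM24,IKS26}, and boundary determination~\cite{IK26}. The closest result on waves is the observability inequality of de Hoop, Kykk\"anen and Tr\'elat~\cite{dHKT26}, where the observations are also made at the degenerate boundary. For Theorem~\ref{thm:main} we need a qualitative statement instead, but we need it for every observation set and every observation time.

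\subsection{Unique continuation from the boundary}

For $f\in L^2(M)$ and $\Sigma\subset M$ we write
\[
w_f(t)=\cos(t\sqrt P)f,\qquad M(\Sigma,s)=\{p\in M:d(p,\Sigma)<s\}.
\]
By Lemma~\ref{lma:spectral}, $w_f$ is a distribution in $t$ with values in $C(M)$, so it can be restricted to the boundary.

\begin{theorem}
\label{thm:ucp}
Let $M$ be a gas giant, and let $\Sigma$ be a non-empty open subset of $\del M$ or of $\iM$. Let $s>0$ and $f\in L^2(M)$. Then $w_f$ vanishes on $(-s,s)\times\Sigma$ if and only if $f=0$ almost everywhere in $M(\Sigma,s)$.
\end{theorem}

The new case is $\Sigma\subset\del M$. We deduce it from the next three lemmas, which are proved in Section~\ref{sec:analysis}. Let $\calD$ be the intersection of the domains of all powers of $P$, with the seminorms $\norm{P^ku}_{L^2}$. Its elements are smooth in $\iM$.

\begin{lemma}
\label{lma:spectral}
The operator $P$ is bounded below on $C_c^\infty(\iM)$, and its Friedrichs extension has discrete spectrum. The eigenfunctions are continuous on $M$, and there are constants $C$ and $m$ with
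\begin{equation}
\label{eq:poly}
j+\norm{\phi_j}_{L^\infty}\leq C(1+\abs{\lambda_j})^m.
\end{equation}
In particular, $\calD$ embeds continuously in $C(M)$. The support of $w_f(t)$ lies within distance $\abs t$ of $\supp f$.
\end{lemma}

\begin{lemma}
\label{lma:flat}
Let $\Sigma\subset\del M$ be open and let $\mathcal F\subset\calD$ be bounded. Suppose that $P^ku=0$ on $\Sigma$ for all $u\in\mathcal F$ and $k\geq0$. Then for every $N$ we have $\abs u+\abs{\nabla u}=\Order(x^N)$, uniformly for $u\in\mathcal F$ and for $y$ in compact subsets of $\Sigma$.
\end{lemma}

\begin{lemma}
\label{lma:local}
Let $V\subset\R\times M$ be a neighborhood of $(t_0,y_0)\in\R\times\del M$. Let $w$ be smooth in $V\cap\{x>0\}$ and satisfy there
\begin{equation}
\label{eq:diffineq}
\abs{\Delta_{\gbar}w-c^{-2}\del_t^2w}
\leq Cx^{-1}\bigl(\abs{\nabla w}+c^{-1}\abs{\del_tw}\bigr)+Cx^{-2}\abs w.
\end{equation}
If $w$, $\del_tw$ and $\nabla w$ are $\Order(x^N)$ in $V$ for every $N$, then $w$ vanishes near $(t_0,y_0)$.
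\end{lemma}

We also use Tataru's theorem in the following form; see~\cite{Tat95} and~\cite{KKL01}. Let $w$ be a smooth solution of $\del_t^2w-\Delta_gw+Aw=0$ on a Riemannian manifold without boundary, where $A$ is a first order operator with smooth time independent coefficients. Suppose that $w=0$ on $(-s,s)\times O$ for an open set $O$. Then $w(0,p)=0$ whenever $p$ can be joined to $O$ by a path of length less than $s$. The statement only involves a neighborhood of the path, so completeness is not required.

\begin{proof}[Proof of Theorem~\ref{thm:ucp}]
Let $\chi_\eps$ be an even mollifier supported in $(-\eps,\eps)$, and set $f_\eps=\int\chi_\eps(t)w_f(t)\,dt$. Then $f_\eps\in\calD$ and $f_\eps\to f$ in $L^2$. The convolution $w=\chi_\eps*w_f$ in time equals $w_{f_\eps}$ and belongs to $C^\infty(\R;\calD)$.

If $f=0$ in $M(\Sigma,s)$, then $w(t)$ vanishes near $\Sigma$ for $\abs t<s-\eps$ by finite speed of propagation. Letting $\eps\to0$ gives one implication.

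Conversely, suppose that $w_f=0$ on $(-s,s)\times\Sigma$. Then $w=0$ on $I\times\Sigma$, where $I=(-s+\eps,s-\eps)$. We claim that $w$ vanishes in a neighborhood of $I\times\Sigma$ in $\R\times M$. There is nothing to prove if $\Sigma\subset\iM$, so let $\Sigma\subset\del M$. Since $P^kw=(-\del_t^2)^kw$, all the functions $P^kw(t)$ and $P^k\del_tw(t)$ with $t\in I$ vanish on $\Sigma$. By Lemma~\ref{lma:flat}, the functions $w$, $\del_tw$ and $\nabla w$ vanish to infinite order at $I\times\Sigma$, locally uniformly. The wave equation and~\eqref{eq:model} give~\eqref{eq:diffineq}. The claim now follows from Lemma~\ref{lma:local}.

Let $p\in\iM$ and $y\in\Sigma$ satisfy $d(p,y)<s-2\eps$. By compactness, $y$ has an open neighborhood $O$ in $M$ such that $w=0$ on $[-s+2\eps,s-2\eps]\times O$. There is a path in $\iM$ of length less than $s-2\eps$ from $p$ to $O\cap\iM$. Tataru's theorem gives $f_\eps(p)=w(0,p)=0$. Letting $\eps\to0$ completes the proof.
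\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the boundary control method in an algebraic form, in which distance functions act as multiplication operators. This point of view is due to Belishev and Demchenko~\cite{BD14}.

\begin{lemma}
\label{lma:algebra}
Let $U\colon L^2(M_1)\to L^2(M_2)$ be unitary. For $i=1,2$ let $R_i=(a_{i,\nu})_{\nu\in J}\colon M_i\to\R^J$ be continuous, and suppose that $Ua_{1,\nu}U^{-1}=a_{2,\nu}$ for all $\nu\in J$. Then $R_1$ and $R_2$ have the same image $Y$, and
\[
U(F\circ R_1)U^{-1}=F\circ R_2\quad\text{for all }F\in C(Y).
\]
For every open $V\subset Y$, the map $U$ takes $L^2(R_1^{-1}V)$ onto $L^2(R_2^{-1}V)$.
\end{lemma}

\begin{proof}
The identity holds for polynomials in finitely many coordinates. By the Stone--Weierstrass theorem it holds for all continuous $F$ on the compact set $R_1(M_1)\cup R_2(M_2)$. The measures $\mu_i$ have full support, so $F$ vanishes on one image if and only if it vanishes on the other. Hence the images coincide. Finally, $L^2(R_i^{-1}V)$ is the closed span of the ranges of the operators $F\circ R_i$ with $F\in C_c(V)$.
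\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first construct a unitary operator that intertwines $P_1$ and $P_2$. Fix a smooth positive measure $dy$ on $\Gamma$. For $b\in C_c^\infty((-T,T)\times\Gamma)$ set
\[
W_ib=\sum_j\Bigl(\iint b(t,y)\cos(t\sqrt{\lambda_{i,j}})\,\phi_{i,j}(y)\,dy\,dt\Bigr)\phi_{i,j}.
\]
The series converges in $L^2(M_i)$ by~\eqref{eq:poly}, and $(W_ib,f)$ is the pairing of $b$ with the boundary value of $w_f$. The product formula for cosines gives
\[
\norm{W_ib}^2=\frac12\int\bigl(K_i(t+t',y,y')+K_i(t-t',y,y')\bigr)b(t,y)b(t',y'),
\]
where the integral is over all four variables. Hence $\norm{W_1b}=\norm{W_2b}$ by~\eqref{eq:data}.

Choose $T'<T$ with $M_i(\Gamma,T')=M_i$ for $i=1,2$. By Theorem~\ref{thm:ucp}, the functions $W_ib$ with $b$ supported in $(-T',T')\times\Gamma$ are dense in $L^2(M_i)$. Thus $UW_1b=W_2b$ defines a unitary operator $U\colon L^2(M_1)\to L^2(M_2)$. For such $b$ and $\abs s<T-T'$ we have
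\[
\cos(s\sqrt{P_i})W_ib=\tfrac12W_i\bigl(b(\cdot+s,\cdot)+b(\cdot-s,\cdot)\bigr).
\]
So $U$ intertwines the operators $\cos(s\sqrt{P_i})$ for small $s$. The double angle formula extends this to all $s$, and therefore $UP_1=P_2U$. The operator $W_2$ does not depend on the choice of eigenbasis, so we may take $\phi_{2,j}=U\phi_{1,j}$. The identity $(W_1b,\phi_{1,j})=(W_2b,\phi_{2,j})$ then gives
\begin{equation}
\label{eq:traces}
\phi_{1,j}=\phi_{2,j}\quad\text{on }\Gamma.
\end{equation}
Consequently $w_f$ and $w_{Uf}$ agree on $\R\times\Gamma$ for every $f\in L^2(M_1)$.

Next we show that $U$ is local near $\Gamma$. Let $\Sigma\subset\Gamma$ be open and non-empty. By Theorem~\ref{thm:ucp}, $f$ vanishes in $M_1(\Sigma,s)$ if and only if $Uf$ vanishes in $M_2(\Sigma,s)$. Taking orthogonal complements, we find that
\begin{equation}
\label{eq:influence}
UL^2(M_1(\Sigma,s))=L^2(M_2(\Sigma,s))\quad\text{for all }s>0.
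\end{equation}
These are the spectral subspaces of multiplication by $d_i(\Sigma,\cdot)$, so $U$ intertwines these two operators. When $\Sigma$ shrinks to a point, the distance functions converge uniformly. Hence
\begin{equation}
\label{eq:bdist}
Ud_1(y,\cdot)U^{-1}=d_2(y,\cdot)\quad\text{for all }y\in\Gamma.
\end{equation}

Apply Lemma~\ref{lma:algebra} to $R_i(p)=(d_i(y,p))_{y\in\Gamma}$. Fix $y_0\in\Gamma$ and a small $\eps>0$, and let $N_i=\{p\in M_i:d_i(y_0,p)<\eps\}$. Then $N_i=R_i^{-1}V$ for one and the same open set $V\subset Y$. The nearest boundary point of any $p\in N_i$ is within distance $2\eps$ of $y_0$, so it lies in $\Gamma$. This point and its distance to $p$ can be read off from $R_i(p)$. By Proposition~\ref{prop:normal}, $R_i\colon N_i\to V$ is a bijection. It is a homeomorphism because $R_i\colon M_i\to Y$ is a closed map. We obtain a homeomorphism $\Psi_0=R_2^{-1}\circ R_1\colon N_1\to N_2$ with
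\begin{equation}
\label{eq:local}
UL^2(O)=L^2(\Psi_0(O))\quad\text{for all open }O\subset N_1.
\end{equation}
By invariance of domain, $\Psi_0$ maps $N_1\cap\iM_1$ onto $N_2\cap\iM_2$.

We now pass to the whole manifold. Let $O\subset N_1\cap\iM_1$ be open and non-empty. By~\eqref{eq:local}, $w_f$ vanishes on $(-s,s)\times O$ if and only if $w_{Uf}=Uw_f$ vanishes on $(-s,s)\times\Psi_0(O)$. The interior case of Theorem~\ref{thm:ucp} gives the analogue of~\eqref{eq:influence} for $O$ and $\Psi_0(O)$. As before, it follows that
\begin{equation}
\label{eq:idist}
Ud_1(z,\cdot)U^{-1}=d_2(\Psi_0(z),\cdot)\quad\text{for all }z\in N_1\cap\iM_1.
\end{equation}
Apply Lemma~\ref{lma:algebra} to the functions in~\eqref{eq:bdist} and~\eqref{eq:idist} together. They separate points on both manifolds by Proposition~\ref{prop:separate}. We get a homeomorphism $\Psi\colon M_1\to M_2$ such that
\begin{equation}
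\label{eq:mult}
UaU^{-1}=a\circ\Psi^{-1}\quad\text{for all }a\in C(M_1).
\end{equation}
By~\eqref{eq:bdist} we have $d_2(y,\Psi(y))=0$ for $y\in\Gamma$, so $\Psi$ is the identity on $\Gamma$.

Now~\eqref{eq:local} holds for $\Psi$ and all open subsets of $M_1$. Hence~\eqref{eq:idist} holds for $\Psi$ and all $z\in\iM_1$. Comparing it with~\eqref{eq:mult}, we see that $\Psi$ preserves distances. A distance preserving bijection between connected Riemannian manifolds is a smooth isometry~\cite{MS39}. This proves the first assertion.

Let $\theta=(U1)\circ\Psi$. By~\eqref{eq:mult} we have $(Uf)\circ\Psi=\theta f$ for continuous $f$. Since $U$ is unitary, $\mu_1=\theta^2\Psi^*\mu_2$, and the formula extends to all $f\in L^2(M_1)$. In particular, $\theta\phi_{1,j}=\phi_{2,j}\circ\Psi$. The functions $\phi_{1,j}$ have no common zero in $\iM_1$, because the expansions of test functions converge uniformly. So $\theta$ is smooth, and it has no zeros. By Theorem~\ref{thm:ucp}, $\phi_{1,1}$ is non-zero at some point of $\Gamma$. By~\eqref{eq:traces}, $\theta$ tends to $1$ at that point, and so $\theta>0$. The relation between the operators is the identity $UP_1=P_2U$.

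Finally, suppose that both potentials vanish. Since $\rho_i=\Order(x)$, logarithmic cutoff functions show that the constants belong to the form domain of $P_i$. They form its kernel. Thus $U1$ is constant, and $\theta=1$.
\end{proof}

\subsection{Bodies in Euclidean space}

For isotropic bodies no ambiguity is left.

\begin{corollary}
\label{cor:euclid}
For $i=1,2$ let $M_i$ be the closure of a smooth bounded domain in $\R^{n+1}$, carrying a gas giant structure with $\gbar$ Euclidean and $q_i=0$. Suppose that $M_1\cap B=M_2\cap B$ for some open ball $B$ centered at a boundary point, and let $\Gamma=\del M_1\cap B$. If~\eqref{eq:data} holds with $T$ as in Theorem~\ref{thm:main}, then $M_1=M_2$, $c_1=c_2$ and $\rho_1=\rho_2$.
\end{corollary}

\begin{proof}
The map $\Psi$ is conformal in $\iM_1$ and fixes $\Gamma$ pointwise. It preserves orientation, because the two domains lie on the same side of $\Gamma$. If $n=1$, then $\Psi(z)-z$ is holomorphic and vanishes continuously on a boundary arc, so it is zero. If $n\geq2$, then $\Psi$ is a M\"obius transformation by Liouville's theorem. A M\"obius transformation that fixes a piece of a hypersurface is the identity or a reflection in a sphere or a hyperplane, and reflections reverse orientation. Thus $\Psi$ is the identity in both cases. Now $g_1=g_2$ and $\mu_1=\mu_2$, which is the claim.
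\end{proof}

\section{Waves near the boundary}
\label{sec:analysis}

It remains to prove Lemmas~\ref{lma:spectral}, \ref{lma:flat} and~\ref{lma:local}. The exponents vary, so we use barriers and rescaling in place of asymptotic expansions. By~\eqref{eq:sigma},
\[
Lx^\sigma=\sigma\bigl(\sigma+\gamma-1+\Order(x^{2\sigma})\bigr)x^{\sigma-2},\qquad
L\log x=\bigl(\gamma-1+\Order(x^{2\sigma})\bigr)x^{-2}.
\]
Since $\gamma\geq1$, in a small collar we have
\begin{equation}
\label{eq:barrier}
Lx^\sigma\geq\tfrac12\sigma^2x^{\sigma-2},\qquad L(-\log x-x^\sigma)\leq0.
\end{equation}

\subsection{Boundary values}

\begin{lemma}
\label{lma:holder}
There is $\beta>0$ with the following property. If $u\in C^\infty(\iM)$ satisfies $\abs u\leq1$ and $\abs{Lu}\leq x^{2\sigma-2}$, then $u$ extends continuously to $M$, and
\[
\abs{u(x,y)-u(0,y)}\leq Cx^\beta
\]
with $C$ independent of $u$.
\end{lemma}

\begin{proof}
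Take coordinates $y$ centered at a boundary point. For small $R$ let $Q_R=\{0<x<R,\ \abs y<R\}$ and $\omega=\osc_{Q_R}u$. In $Q_R$ we have
\[
\abs{L(R^{-2}\abs y^2)}\leq CR^{-1}x^{-1}\leq CR^{-\sigma}x^{\sigma-2}.
\]
By~\eqref{eq:barrier} there is $\eta\in(0,1)$, independent of $R$, such that
\[
b=(x/R)^\sigma+\eta\bigl(\tfrac18-R^{-2}\abs y^2\bigr)
\]
satisfies $Lb\geq0$ in $Q_R$. Fix $\delta\in(0,1/4)$ with $\delta^\sigma\leq\eta/8$, and let $Q'=\{0<x<\delta R,\ \abs y<R/2\}$. Then $b\leq1$ in $Q'$, $b\leq0$ on the side $\abs y=R/2$ of $Q'$, and $b\geq\eta/16$ in $Q_{\delta R}$.

One of the functions $u-\inf_{Q_R}u$ and $\sup_{Q_R}u-u$ is at least $\omega/2$ at $(R/2,0)$. Call it $v$. After dilation by $R^{-1}$, the operator $R^2L$ is uniformly elliptic with bounded coefficients in the part of $Q_R$ where $x>\delta R/2$, and $R^2Lv=\Order(R^{2\sigma})$ there. The interior Harnack inequality~\cite{GT01} gives
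\[
v\geq\eps_0\omega-CR^\sigma\quad\text{on the face }x=\delta R\text{ of }Q',
\]
where $\eps_0>0$ and $C$ do not depend on $R$ or $u$.

For a large fixed constant $A$ and any $\eps>0$, consider
\[
v-\eps_0\omega b+A(R^\sigma-x^\sigma)+\eps(-\log x-x^\sigma).
\]
By~\eqref{eq:barrier} this is a supersolution of $L$ in $Q'$. It is non-negative on $\del Q'\cap\{x>0\}$ and tends to $+\infty$ as $x\to0$. By the minimum principle it is non-negative in $Q'$. Letting $\eps\to0$, we obtain
\[
\osc_{Q_{\delta R}}u\leq(1-\eps_0\eta/16)\osc_{Q_R}u+AR^\sigma.
\]
Iteration gives $\osc_{Q_R}u\leq CR^\beta$, uniformly along the boundary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:spectral}]
Let $\theta\in C^\infty(\iM)$ be positive and equal to $1-x^\sigma$ near $\del M$. For $u\in C_c^\infty(\iM)$ we have
\[
\int\abs{\nabla u}^2\rho\,dV
=\int\abs{\nabla(u/\theta)}^2\theta^2\rho\,dV-\int\frac{L\theta}{\theta}\,u^2\rho\,dV.
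\]
Together with~\eqref{eq:barrier}, this gives the Hardy inequality
\begin{equation}
\label{eq:hardy}
\int x^{\sigma-2}u^2\rho\,dV\leq C\int\abs{\nabla u}^2\rho\,dV+C\int u^2\,d\mu.
\end{equation}

By~\eqref{eq:sigma} and~\eqref{eq:barrier}, the change of gauge by $\theta$ makes the potential non-negative near $\del M$. It preserves the class~\eqref{eq:model}, with a smaller $\kappa$, and it does not change boundary values. So in this proof we may assume that $q$ is bounded below. We decrease $\sigma$ accordingly, so that~\eqref{eq:sigma}, \eqref{eq:barrier} and~\eqref{eq:hardy} hold for the new coefficients. In particular, $P$ is bounded below.

Cover $\iM$ by $\gbar$-balls $B$ with bounded overlap and with radii a small fixed multiple of $x$. On each ball the functions $x$, $c$ and $\rho$ are uniformly comparable to constants. Also $\mu(B)\geq C^{-1}x^l$ on $B$ for a fixed $l>0$. Choose $p>2$ so close to $2$ that $l(1-2/p)\leq\sigma$ and $H^1\subset L^p$ in dimension $n+1$. The Sobolev inequality on $B$ and~\eqref{eq:sigma} give
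\begin{align*}
\norm u_{L^p(B,\mu)}^2
&\leq C\mu(B)^{2/p-1}\int_B\bigl(u^2+x^2\abs{\nabla u}^2\bigr)d\mu\\
&\leq C\int_B\bigl(x^{\sigma-2}u^2+\abs{\nabla u}^2\bigr)\rho\,dV.
\end{align*}
Summing over $B$ and using~\eqref{eq:hardy}, we get
\[
\norm u_{L^p(\mu)}^2\leq C\bigl((P+C_0)u,u\bigr),
\]
where $C_0\geq0$ is chosen so that $q+C_0\geq1$.

The operator $P+C_0$ generates a symmetric Markov semigroup. For such a generator, a Sobolev inequality with $p>2$ implies that
\[
\norm{e^{-tP}}_{L^2\to L^\infty}\leq Ct^{-m_0},\qquad 0<t\leq1,
\]
for some $m_0$; see~\cite[Section~2.4]{Dav89}. Since $\mu$ is finite, the Hilbert--Schmidt norm of $e^{-tP}$ obeys a bound of the same form. Hence the spectrum is discrete, and the choice $t=(1+\abs{\lambda_j})^{-1}$ gives~\eqref{eq:poly}. We have $L\phi_j=c^{-2}(q-\lambda_j)\phi_j=\Order(x^{2\sigma-2})$, so $\phi_j$ is continuous on $M$ by Lemma~\ref{lma:holder}.

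For finite speed of propagation it is enough, by approximation, to take $f\in C_c^\infty(\iM)$. Let $w=w_f$, $\psi=d(\cdot,\supp f)$ and $\tau>0$, and set
\[
\mathcal E(t)=\int e^{\tau\psi}\bigl((\del_tw)^2+\abs{dw}_g^2+(q+C_0)w^2\bigr)d\mu.
\]
Since $\psi$ is bounded and $\abs{d\psi}_g\leq1$, multiplication by $e^{\tau\psi}$ preserves the form domain. We may therefore test the wave equation with $e^{\tau\psi}\del_tw$, which gives $\abs{\mathcal E'}\leq(\tau+C_0)\mathcal E$. The value $\mathcal E(0)$ is independent of $\tau$. Letting $\tau\to\infty$ shows that $w(t)=0$ where $\psi>\abs t$.
\end{proof}

\subsection{Vanishing to infinite order}

We improve the order of vanishing by rescaling at the boundary. An argument of this type is used in~\cite{dHIKM24} to bound the eigenfunctions of truncated gas giants. Our limiting problem is the following one.

\begin{lemma}
\label{lma:model}
Let $\gamma_*\geq1$ and $\beta>0$ be constants. Let $v$ be a smooth solution of
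\[
\del_s^2v+\gamma_*s^{-1}\del_sv+\Delta_\xi v=0
\]
for $s>0$ and $\xi\in\R^n$. If $\abs v\leq Cs^\beta(1+s)^\sigma$, then $v=0$.
\end{lemma}

\begin{proof}
By interior estimates, the derivatives of $v$ are bounded for $s$ in compact subsets of $(0,\infty)$, and $\abs{\del_sv}\leq Cs^{\beta-1}$ for $s\leq1$. Let $V(s)$ be the convolution of $v(s,\cdot)$ with a Schwartz function whose Fourier transform has compact support. Bernstein's inequality gives $\norm{\Delta V(s)}_\infty\leq\Lambda\norm{V(s)}_\infty$, with $\Lambda$ independent of $s$.

Both $V$ and $s^{\gamma_*}V'$ tend to zero uniformly as $s\to0$. Integrating $(s^{\gamma_*}V')'=-s^{\gamma_*}\Delta V$ twice, we obtain
\[
\norm{V(s)}_\infty\leq\Lambda s\int_0^s\norm{V(s')}_\infty\,ds'.
\]
So $V=0$ by Gr\"onwall's inequality. Letting the Schwartz function run through an approximate identity gives $v=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:flat}]
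All estimates below are uniform for $u\in\mathcal F$ and locally uniform over $\Sigma$. Each set $P^k\mathcal F$ is bounded in $C(M)$, and $Lu=c^{-2}(qu-Pu)$. By~\eqref{eq:sigma} and Lemma~\ref{lma:holder}, there is $\beta>0$ such that
\begin{equation}
\label{eq:induction}
P^ku=\Order(x^\beta)\quad\text{for every }k\geq0.
\end{equation}
We show that~\eqref{eq:induction}, for any $\beta>0$, implies $u=\Order(x^{\beta+\sigma})$. The same argument applies to each family $P^k\mathcal F$, so~\eqref{eq:induction} then holds for all $\beta$ by induction. The bounds on $\nabla u$ follow from interior gradient estimates.

By~\eqref{eq:induction} we have $Lu=\Order(x^{\beta+2\sigma-2})$. Use coordinates $z=(x,y)$ centered at a point of $\Sigma$. Let $B=\{\abs z<R,\ x>0\}$ be a small half ball and $\delta(z)=R-\abs z$. For $\eta>0$ the number
\[
S(\eta)=\sup_{u\in\mathcal F}\,\sup_B\frac{\delta^\sigma\abs u}{x^\beta(x+\eta)^\sigma}
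\]
is finite. We must show that it stays bounded as $\eta\to0$.

Suppose instead that $S_j=S(\eta_j)\to\infty$. Choose $u_j\in\mathcal F$ and $z_j=(x_j,y_j)\in B$ at which the quotient is at least $S_j/2$, and let $\delta_j=\delta(z_j)$. Since $\abs{u_j}\leq Cx^\beta$, we have $x_j/\delta_j\to0$. We may assume that $y_j$ converges. Define
\[
v_j(s,\xi)=\frac{\delta_j^\sigma\,u_j(x_js,y_j+x_j\xi)}{S_j\,x_j^\beta(x_j+\eta_j)^\sigma}.
\]
On any bounded subset of the half space $s>0$, the corresponding points satisfy $\delta\geq\delta_j/2$ for large $j$. There
\[
\abs{v_j}\leq2^\sigma s^\beta(1+s)^\sigma,\qquad \abs{v_j(1,0)}\geq\tfrac12.
\]

Let $L_j$ be the operator $x_j^2L$ in the variables $(s,\xi)$. Then
\[
\abs{L_jv_j}\leq CS_j^{-1}x_j^\sigma s^{\beta+2\sigma-2}\to0
\]
locally uniformly in $s>0$. By~\eqref{eq:sigma}, after a linear change of $\xi$, the coefficients of $L_j$ converge locally uniformly to those of the operator in Lemma~\ref{lma:model}. Interior $W^{2,p}$ estimates~\cite{GT01} give a subsequence of $v_j$ that converges locally in $C^1$ to a solution $v$ of the limiting equation. Lemma~\ref{lma:model} says that $v=0$, which contradicts $\abs{v(1,0)}\geq1/2$.
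\end{proof}

\subsection{A Carleman estimate}

We use a weight whose level sets form caps over a piece of the boundary. Related singular weights were used by Mazzeo~\cite{Maz91} on asymptotically hyperbolic manifolds and by Holzegel and Shao~\cite{HS16} on asymptotically anti-de Sitter spacetimes. In our case the inequality $\alpha>0$ makes the caps pseudoconvex, and $\alpha<2$ allows their base to be arbitrarily short in time.

\begin{proof}[Proof of Lemma~\ref{lma:local}]
Take coordinates $y$ centered at $y_0$, and assume that $t_0=0$. In this proof, subscripts on functions denote partial derivatives and integrals are taken with respect to $dt\,dx\,dy$. Let
\begin{align*}
\calL&=\del_a(G^{ab}\del_b)=\del_x^2+\del_{y_i}(h^{ij}\del_{y_j})-c^{-2}\del_t^2,\\
E(v)&=v_x^2+\abs{v_y}_h^2+c^{-2}v_t^2.
\end{align*}
By~\eqref{eq:diffineq},
\begin{equation}
\label{eq:ineq2}
x^2\abs{\calL w}^2\leq C\bigl(E(w)+x^{-2}w^2\bigr).
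\end{equation}

On a small ball $D=\{t^2+\abs y^2<R^2\}$ let $\psi=(R^2-t^2-\abs y^2)^{-1}$. Set
\[
\varphi=\log x+\psi,\qquad \calU=\{(t,y)\in D,\ 0<xe^\psi<\eps\},
\]
where $R$ and $\eps$ are so small that $\calU\subset V$. In $\calU$ we have $x<\eps$ and $\psi<\abs{\log x}$. Hence the first and second derivatives of $\psi$ are $\Order(\abs{\log x}^3)$. We also have
\begin{equation}
\label{eq:small}
\begin{gathered}
\del_y\log c=\Order(\abs{\log x}),\qquad
x\del_x\log c^2=\alpha+\Order(x\abs{\log x}),\\
x+x/c=\Order(x^\sigma).
\end{gathered}
\end{equation}
We write $o(1)$ for quantities that tend to zero uniformly in $\calU$ as $\eps\to0$. Any product of $x$ or $x/c$ with a power of $\log x$ is $o(1)$.

Let $k=\frac12\min\alpha\in(0,1)$, and define
\[
Z=xG^{ab}\varphi_a\del_b=\del_x+xh^{ij}\psi_{y_i}\del_{y_j}-xc^{-2}\psi_t\del_t,\qquad X=x^kZ.
\]
Then $Zv=v_x+o(1)E(v)^{1/2}$. For $v\in C_c^\infty(\calU)$ and $\tau>0$ we have
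\[
F\coloneqq e^{-\tau\varphi}\calL(e^{\tau\varphi}v)
=\calL v+2\tau x^{-1}Zv+\tau^2Qv+\tau(\calL\varphi)v,
\]
where
\[
Q=x^{-2}+\abs{\psi_y}_h^2-c^{-2}\psi_t^2,\qquad \calL\varphi=\Order(x^{-2}).
\]
We multiply $F$ by $Xv$ and integrate.

For the first term, integration by parts gives $\int\calL v\,Xv=\int B_X(v)$, with
\[
B_X(v)=\bigl(\tfrac12\del_l(X^lG^{ab})-G^{al}\del_lX^b\bigr)v_av_b.
\]
By~\eqref{eq:small}, the part $x^k\del_x$ of $X$ contributes
\[
\tfrac12x^{k-1}\Bigl(-kv_x^2+k\abs{v_y}_h^2+(\alpha-k)c^{-2}v_t^2+o(1)E(v)\Bigr).
\]
The other two parts of $X$ contribute a quadratic form in $(v_x,v_y,c^{-1}v_t)$. Each of its coefficients is bounded by $x^{k-1}$ times a power of $\abs{\log x}$ times at least one factor $x$ or $x/c$. This contribution is therefore $o(1)x^{k-1}E(v)$. Since $\alpha-k\geq k$, for small $\eps$ we obtain
\[
B_X(v)\geq x^{k-1}\Bigl(\tfrac k4E(v)-2(Zv)^2\Bigr).
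\]
For the third term, the same estimates give
\[
\int Qv\,Xv=-\frac12\int\del_l(QX^l)v^2
=\frac12\int\bigl(2-k+o(1)\bigr)x^{k-3}v^2.
\]

Fix $\eps$ small enough. Adding up the four terms, we find that
\begin{align*}
\int F\,Xv
&\geq\int x^{k-1}\Bigl(\tfrac k4E(v)+(2\tau-2)(Zv)^2
+\frac{\tau^2v^2}{4x^2}-\frac{C\tau\abs v\abs{Zv}}{x}\Bigr)\\
&\geq\int x^{k-1}\Bigl(\tfrac k4E(v)+\tau(Zv)^2+\frac{\tau^2v^2}{8x^2}\Bigr)
\end{align*}
for all large $\tau$. On the other hand,
\[
F\,Xv\leq\tau x^{k-1}(Zv)^2+(4\tau)^{-1}x^{k+1}F^2.
\]
Put $u=e^{\tau\varphi}v$. Since $E(\varphi)=\Order(x^{-2})$, we have $e^{-2\tau\varphi}E(u)\leq2E(v)+C\tau^2x^{-2}v^2$. We conclude that
\begin{equation}
\label{eq:carleman}
\tau\int e^{-2\tau\varphi}x^{k-1}\bigl(E(u)+\tau^2x^{-2}u^2\bigr)
\leq C\int e^{-2\tau\varphi}x^{k+1}\abs{\calL u}^2
\end{equation}
for all $u\in C_c^\infty(\calU)$ and all large $\tau$.

Let $\chi$ be smooth on $[0,\infty)$, equal to $1$ on $[0,\eps/2]$ and supported in $[0,\eps)$. Let $\zeta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\eta>0$ the function $\zeta(x/\eta)\chi(e^\varphi)w$ has compact support in $\calU$, so~\eqref{eq:carleman} applies to it. For fixed $\tau$, all weights are bounded by powers of $1/x$, because $e^{-\tau\varphi}\leq x^{-\tau}$. By hypothesis and~\eqref{eq:ineq2}, the functions $w$, $E(w)$ and $\calL w$ vanish to infinite order at $x=0$. We may thus let $\eta\to0$, and~\eqref{eq:carleman} holds for $u=\chi(e^\varphi)w$.

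By~\eqref{eq:ineq2}, for large $\tau$ the part of the right-hand side over $\{e^\varphi<\eps/2\}$ is absorbed by the left-hand side. The remaining part is at most $C(\eps/2)^{-2\tau}$. Therefore
\[
\tau^3\int_{\{e^\varphi<\eps/2\}}x^{k-3}w^2\leq C
\]
for all large $\tau$. It follows that $w=0$ where $xe^\psi<\eps/2$, and in particular near $(t_0,y_0)$.
\end{proof}

\end{document}
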